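\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}\newcommand{\fz}{\mathfrak z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\Sp}{Sp}
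\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\re}{Re}

\title[Regularity of complex symmetric pairs: a short proof]
{A short proof of the regularity of complex symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li, Xiao and Yu proved that every complex symmetric pair, with arbitrary
component groups, is regular in the sense of Aizenbud and Gourevitch.
We give a shorter proof that can be checked by hand. All classical types
are treated by one polarization argument. For the exceptional type EVII
we show that the normal symbol of a possible counterexample is polynomial
along certain null lines, and we exhibit such a line on which it has a
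pole. This replaces the boundary analysis and the computer calculations
of the original proof.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Consider a complex algebraic group $G$ whose identity component is
reductive, an algebraic involution $\theta$ of $G$, and the group
$H=G^\theta$ of all its fixed points. The Lie algebra of $G$ splits as
$\fg=\fh\oplus\fp$, where $\theta$ acts by $1$ on $\fh$ and by $-1$ on
$\fp$. We give a new proof of the following theorem of Li, Xiao and Yu
\cite[Theorem~1.1]{LXY}.

\begin{theorem}\label{thm:main}
The symmetric pair $(G,H,\theta)$ is regular.
\end{theorem}

This is the complex case of a conjecture of Aizenbud and Gourevitch
\cite[Section~7.5]{AG}. Neither $G$ nor $H$ has to be connected. Through
the descent theory of \cite{AG}, the theorem implies van Dijk's conjecture
on complex symmetric spaces \cite[Corollary~1.2]{LXY}.

Here is the definition of regularity \cite[Section~7.4]{AG}. Put
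$Q=\fp/\fp^H$, and let $R\subset Q$ be the complement of the nullcone of
$H$. The symbol $\cS^*$ denotes Schwartz distributions; on a vector space
these are the tempered distributions. An element $g\in G$ is
\emph{admissible} if conjugation by $g$ commutes with $\theta$, and if
$u=\Ad(g)|_\fp$ normalizes the image of $H$ in $\GL(\fp)$, has its square
in that image, and maps each closed $H$-orbit to itself. Regularity means
that, for all admissible $g$,
\begin{equation}\label{eq:reg}
 \cS^*(R)^H\subseteq\cS^*(R)^u
 \quad\Longrightarrow\quad
 \cS^*(Q)^H\subseteq\cS^*(Q)^u .
\end{equation}

Besides \cite{LXY}, there is a proof for connected $G$ by Ge \cite{Ge}.
Both use the classification of symmetric pairs. In both, the hardest type
is EVII, where two nilpotent orbits of dimension $43$ pass the usual
homogeneity test. They are excluded in \cite{LXY} by residues on a
twelve dimensional boundary slice, supported by computer calculations in a
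Chevalley basis of $E_7$, and in \cite{Ge} by an explicit calculation of
radial operators. Our proof also uses the classification, but it needs no
structure constants, radial operators or machine calculations.

\subsection{The proof}
A \emph{block} is a semisimple Lie algebra $\fg$ with an involution
$\theta\ne1$ and no proper nonzero $\theta$-stable ideal. Either $\fg$ is
simple, or the block is \emph{diagonal}: $\theta$ exchanges two simple
ideals. For a block, let $L$ be the identity component of
$\Aut(\fg,\theta)$, and let $K\supseteq L$ be the group of elements of
$\Aut(\fg,\theta)$ that fix every polynomial in $\C[\fp]^L$. With $\cN$ the
nilpotent cone of $\fp$ and $\cF$ the Fourier transform, put
\[
 \cC=\{T\in\cS^*(\fp)^L:\ \supp T\subseteq\cN,\ \supp\cF T\subseteq\cN\}.
\]
As in \cite{LXY}, Theorem~\ref{thm:main} is deduced from the assertion that
every block satisfies
\begin{equation}\tag{F}\label{eq:F}
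 \cC\subseteq\cS^*(\fp)^K .
\end{equation}
The deduction, in Section~\ref{sec:blocks}, uses a single Fourier transform
in place of sums of partial transforms.

The main new step is Lemma~\ref{lem:lines}. Certain nilpotent orbits are
swept out by maximal isotropic subspaces of $\fp$, and therefore carry a
positive measure killed by the Laplacian. Relative to this measure, the
normal symbol of an element of $\cC$ is polynomial along null lines. On the
two difficult orbits of EVII, equivariance determines the symbol, and along
one line it has denominator a power of $1+t^3$. This replaces
\cite[Sections 8.3--8.6]{LXY}.

There are two further simplifications. The slice at the orbit of dimension
$50$ in EVII is described by its weights alone, and is then covered by the
classical pair $(\mathfrak{so}_3,\mathfrak{so}_2)$. The classical blocks
are treated together, without finding their automorphism groups.

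Several ideas come from earlier work and are proved again here. The
condition \eqref{eq:F}, the irreducibility argument in
Section~\ref{sec:blocks}, and the arguments of Section~\ref{sec:zero} are
from \cite{LXY}. The Gaussian criterion, its combination with classical
invariant theory, the two commuting $\mathfrak{sl}_2$ actions, and the
choice of the slice in EVII occur in both \cite{LXY} and \cite{Ge}.
Lemma~\ref{lem:defect} is a form of a standard argument; see
\cite{Sekiguchi,AG,Aiz}. The reduction of traces to polarizations is
familiar from the invariant theory of commuting matrices
\cite{Vaccarino}.

Apart from standard theory, we quote Sekiguchi's inequality for the types
EII and EV, the published lists of nilpotent orbits for EIII and EVII, and
the orbits of $\Spin_9$ on spinors. Each is stated where it is used.

\subsection{Conventions}
For a block, $B$ is the Killing form, $n=\dim_\C\fp$, and $q(x)=B(x,x)$
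for $x\in\fp$. The holomorphic Laplacian of $B|_\fp$ is $\Delta$. The
Fourier transform has kernel $\exp(2\pi i\re B(x,y))$, so it exchanges $q$
with a multiple of $\Delta$, and $\bar q$ with a multiple of $\bar\Delta$.
Lebesgue measure identifies distributions on a vector space with
generalized functions. The group $\Aut(\fg,\theta)$ preserves $B$, hence
also Lebesgue measure on $\fp$. Centralizers are written as superscripts.

We use the following results of Kostant and Rallis \cite{KR}. The algebra
$\C[\fp]^L$ restricts isomorphically to the invariants of the little Weyl
group. The cone $\cN$ is the nullcone of $L$, is equidimensional, and
consists of finitely many $L$-orbits. Each $e\in\cN$ belongs to a
\emph{normal triple}, that is, an $\mathfrak{sl}_2$-triple $(e,d,f)$ with
$d\in\fh$ and $f\in\fp$, and this triple is unique up to the stabilizer of
$e$ in $L$. For $e=0$ we take $d=f=0$.

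\section{Reduction to blocks}\label{sec:blocks}
The component groups of $G$ and $H$ enter only in this section.

\begin{proposition}\label{prop:blocks}
If every block that is an ideal of $[\fg,\fg]$ satisfies \eqref{eq:F},
then $(G,H,\theta)$ is regular.
\end{proposition}
\begin{proof}
Denote these blocks by $\fg_i$, and give the index $i$ to the objects
attached to them. Then $\fp=\fz\oplus\bigoplus_i\fp_i$ with $\fz$ central
in $\fg$, and $H^\circ$ acts on $\fp$ through $L=\prod_iL_i$. Since
$\fp_i^{L_i}=0$, we have $Q=\fz/\fz^H\oplus\bigoplus_i\fp_i$. The nullcone
of $Q$ is contained in $N=\fz/\fz^H\times\prod_i\cN_i$.

Let $g$ be admissible and $u=\Ad(g)|_\fp$. If an orbit $Lx$ is closed, so
is $Hx$, and hence $ux\in Hx$. The irreducible variety $\fp\git L$ is
therefore covered by the finitely many closed sets on which $u$ agrees
with an element of $H/H^\circ$. One of them is the whole variety. Thus,
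for some $h\in H$, the automorphism $\beta=\Ad(h^{-1}g)$ fixes every
element of $\C[\fp]^L$. It preserves $\fz$ and permutes the blocks. As it
fixes the linear forms on $\fz$ and each $q_i$, it is trivial on $\fz$ and
acts on each $\fg_i$ by an element $\beta_i\in K_i$.

Assume the left side of \eqref{eq:reg}, and let $T\in\cS^*(Q)^H$. The
distribution $T'=T-uT$ is $H$-invariant, and $\beta T'=uT'=-T'$. Let $\cF$
be the Fourier transform in the variable of $\bigoplus_i\fp_i$. It commutes
with $H$ and $u$. Applying the assumption to $T|_R$ and $(\cF T)|_R$, we
see that $T'$ and $\cF T'$ are supported in $N$.

Fix $i$, and pair $T'$ with a Schwartz function of the variables other
than $\fp_i$. The result is an $L_i$-invariant distribution supported in
$\cN_i$. Its Fourier transform is the pairing of $\cF T'$ with another
such function, so it too is supported in $\cN_i$. The pairing thus lies in
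$\cC_i$ and is fixed by $\beta_i$. Products of Schwartz functions span a
dense subspace, so $\beta_i$, acting on $\fp_i$ alone, fixes $T'$. Hence
$\beta T'=T'$, and $T'=0$.
\end{proof}

\section{The Gaussian criterion}\label{sec:gauss}
From now on $(\fg,\theta)$ is a block. Let $\cI\subset\C[\fp\times\fp]$ be
the ideal generated by the polynomials $\mu_a(x,y)=B(a,[x,y])$, $a\in\fh$.
The next lemma is a version of \cite[Theorem~3.2]{LXY}; see also \cite{Ge}.

\begin{lemma}\label{lem:gauss}
Suppose that every $L$-invariant polynomial on $\fp\times\fp$ is congruent
modulo $\cI$ to a $K$-invariant polynomial. Then
$\cS^*(\fp)^L=\cS^*(\fp)^K$.
\end{lemma}
\begin{proof}
Let $x\mapsto\bar x$ be the conjugation of a real form of $\fg$ with Cartan
involution $\theta$, so that $B(x,\bar x)$ is positive definite on $\fp$.
The elements of $\Aut(\fg,\theta)$ commuting with this conjugation form a
maximal compact subgroup $U$. It meets every component, and $U^\circ$ is
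Zariski dense in $L$. So it suffices to show that $uT=T$ for
$u\in K\cap U$ and $T\in\cS^*(\fp)^L$. Put
\[
 \lambda(P)=(T-uT)\bigl(P(x,\bar x)\,e^{-B(x,\bar x)}\bigr),
 \qquad P\in\C[\fp\times\fp].
\]
The functional $\lambda$ is $U^\circ$-invariant and vanishes on
$K$-invariant polynomials. For $a\in\fh$, let $\xi_a$ be the holomorphic
vector field $x\mapsto[a,x]$. Invariance under both $a$ and $ia$ shows that
$T-uT$ vanishes on the image of $\xi_a$. Since
$\xi_aB(x,\bar x)=\mu_a(x,\bar x)$, this gives
\begin{equation}\label{eq:lower}
 \lambda(\mu_aP)=\lambda(\xi_aP),
\end{equation}
where $\xi_a$ acts on the first variable of $P$ and preserves degrees.

We show that $\lambda(P)=0$ for homogeneous $P$, by induction on the
degree. After averaging over $U^\circ$, we may assume that $P$ is
$L$-invariant. Then $P=P_0+\sum_j\mu_{a_j}P_j$, with $P_0$ invariant under
$K$ and each $P_j$ of degree $\deg P-2$. By \eqref{eq:lower} and
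induction, $\lambda(P)=0$. Finally, the Hermite functions span a dense
subspace of Schwartz space \cite[Appendix to V.3]{RS}, so $T=uT$.
\end{proof}

\section{Classical blocks}\label{sec:classical}
If $p\in\C[\fp]^L$, the coefficients of $p(x+ty)$ as a polynomial in $t$
are $K$-invariant. This observation lets us apply Lemma~\ref{lem:gauss}
without knowing $K$.

\begin{proposition}\label{prop:classical}
If $\fg$ is a classical simple Lie algebra, then
$\cS^*(\fp)^L=\cS^*(\fp)^K$.
\end{proposition}
\begin{proof}
By Cartan's classification \cite[Chapter~X]{Helgason}, the block is
isomorphic to one of the following, with $\fg\subset\End(E)$. In types AI
and AII, the space $E$ is quadratic or symplectic, $\fp$ consists of the
traceless self adjoint operators, and $L$ is the image of $\SO(E)$ or
$\Sp(E)$. Here we put $E_+=E$ and $E_-=0$. In the other types
$E=E_+\oplus E_-$, and $\fp$ consists of the elements of $\fg$ that map
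$E_\pm$ to $E_\mp$. The group $L$ is the image of
\[
 \begin{array}{ll}
 \GL(E_+)\times\GL(E_-)&\text{in AIII},\\
 \SO(E_+)\times\SO(E_-)\ \text{or}\ \Sp(E_+)\times\Sp(E_-)
   &\text{in BDI and CII, where }E_+\perp E_-,\\
 \GL(E_+)&\text{in CI and DIII, where }E_\pm\text{ are isotropic}.
 \end{array}
\]
Let $\pi_\pm$ be the projections onto $E_\pm$.

An $L$-invariant polynomial on $\fp\times\fp$ extends to an invariant
polynomial on $\End(E)^2$. By the first fundamental theorems \cite{Weyl},
it is a linear combination of complete contractions of copies of $x$, $y$,
$\pi_\pm$, the form on $E$ if there is one, and at most one volume tensor
for each special orthogonal factor. The adjoints of $x$ and $y$ for the
form are $\pm x$ and $\pm y$. Following the indices, we see that such a
contraction is, up to sign, a product of traces $\tr(\pi_\pm w)$ of words
$w$ in $x$ and $y$, and possibly of a factor in which the slots of the
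volume tensors are joined in pairs by words.

The entries of $xy-yx$ lie in $\cI$. Modulo $\cI$, we may therefore replace
each word by the average of its rearrangements. For a word of length $k$
this is a multiple of a coefficient of $(x+ty)^k$. Each trace is now
$K$-invariant, by the observation above with $p(x)=\tr(\pi_\pm x^k)$.

Consider the factor with volume tensors, which occurs only in AI and BDI.
An averaged word joining two slots of the same volume tensor is self
adjoint, since in BDI its length is even. The factor then vanishes.
Otherwise the type is BDI, $\dim E_+=\dim E_-=m$, and the factor is a
multiple of the coefficient of $t_1\cdots t_m$ in
\[
 \det\bigl(t_1w_1+\dots+t_mw_m:E_+\to E_-\bigr),
\]
where the $w_j$ are averaged words of odd length. This determinant is an
$L$-invariant polynomial on $\fp$, evaluated at $\sum t_jw_j$. For odd $k$,
the map $x\mapsto x^k$ of $\fp$ is proportional to the gradient of
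$\tr x^{k+1}$ for $B$, so it commutes with $K$. Hence each
$w_j:\fp\times\fp\to\fp$ is $K$-equivariant, and the factor is
$K$-invariant. Lemma~\ref{lem:gauss} now applies.
\end{proof}

The block $(\mathfrak{so}_3,\mathfrak{so}_2)$ gives the following special
case, which will be used for EVII.

\begin{corollary}\label{cor:plane}
Every $\SO_2(\C)$-invariant tempered distribution on $\C^2$ is
$\Or_2(\C)$-invariant.
\end{corollary}

\section{Normal symbols and null lines}\label{sec:symbols}
We derive conditions on an orbit that is open in the support of an element
of $\cC$. Every nonzero element has such an orbit, since $\cN$ has only
finitely many.

\subsection{Primitive distributions}
The operators $q,\bar q,\Delta,\bar\Delta$ preserve $\cC$ and commute with
$\Aut(\fg,\theta)$. Each of them is locally nilpotent on $\cC$. For $q$ and
$\bar q$ this holds because they vanish on $\cN$ and a tempered
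distribution has finite order \cite[Theorem~2.3.3]{Hormander}. For
$\Delta$ and $\bar\Delta$ it follows by Fourier transformation.

Call $T\in\cC$ \emph{primitive} if $T\neq0$ and, for some integers
$a,b\geq0$,
\begin{equation}\label{eq:primitive}
 qT=\bar qT=0,\qquad
 T(tx)=|t|^{-n}t^a\bar t^{\,b}\,T(x)\quad(t\in\C^\times).
\end{equation}

\begin{lemma}\label{lem:primitive}
A nonzero subspace of $\cC$ stable under $q,\bar q,\Delta,\bar\Delta$
contains a primitive element.
\end{lemma}
\begin{proof}
Let $h$ be the holomorphic Euler operator plus $n/2$. Then
$(q/2,h,-\Delta/2)$ is an $\mathfrak{sl}_2$-triple, and it commutes with its
complex conjugate. The common kernel of $q$ and $\bar q$ in the subspace is
nonzero and stable under $h$ and $\bar h$. On this kernel, $q^k\Delta^k$ is
a nonzero multiple of $h(h-1)\cdots(h-k+1)$. Since $\Delta$ is locally
nilpotent, $h$ is diagonalizable there, with nonnegative integer
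eigenvalues. So is $\bar h$, and a common eigenvector is primitive.
\end{proof}

\subsection{Slices and symbols}
Fix a normal triple $(e,d,f)$, and write $\fh(j)$ and $\fp(j)$ for the
$j$-eigenspaces of $\ad d$. Let $j_1,\dots,j_r\ge0$ be the eigenvalues of
$\ad d$ on $\fp^e$. For $j\geq0$, the map $\ad e:\fp(j)\to\fh(j+2)$ is
onto, so
\begin{equation}\label{eq:mult}
 \#\{i:j_i=j\}=\dim\fp(j)-\dim\fh(j+2).
\end{equation}
The element $e$ is \emph{distinguished} if all $j_i$ are positive, or
equivalently if $\fp^e\subset\cN$. Its \emph{defect} is
\[
 \dft(e)=n-\sum_i(j_i+2).
\]

The form $B$ puts $\fp^f$ in duality with $\fp^e$. The slice
$\Sigma=e+\fp^f$ is stable under $\kappa_t=t^{2-\ad d}$, and has linear
coordinates $z_i$, centred at $e$, of weights $j_i+2$ for $\kappa_t$. The
action map $L\times\Sigma\to\fp$ is a submersion. Indeed,
$\fp=[\fh,e]\oplus\fp^f$, and $\kappa_t$ contracts $\Sigma$ to $e$ as
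$t\to0$. The pullback of an $L$-invariant generalized function $T$ has the
form $1\otimes T|_\Sigma$. The restriction $T|_\Sigma$ so defined
determines $T$ on the open set $L\Sigma$. Restriction commutes with all
linear automorphisms of $\fp$ that normalize $L$ and preserve $\Sigma$.

Suppose that $O=Le$ is open in $\supp T$. Near $e$ we then have
\begin{equation}\label{eq:D}
 T|_\Sigma=D\delta,
\end{equation}
where $\delta$ is the Dirac function at $e$ and $D\neq0$ is a polynomial in
the $\partial_{z_i}$ and $\partial_{\bar z_i}$, say of degree $m$. Let $c$
run through a complement of $\fh^e$ in $\fh$. In the local coordinates
$(c,z)\mapsto\exp(\ad c)(e+z)$ on $\fp$, the generalized function $T$ is
$D\delta(z)$. Hence, given a smooth positive measure $\nu$ on $O$, we can
write $T=A\nu$ near any point of $O$, where $A$ is a differential operator
of order $m$ with smooth coefficients.

Identify real covectors with elements of $\fp$ by $\re B$. The conormal
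space of $O$ at $x$ is then $[\fh,x]^\perp=\fp^x$. For any operator $A'$ of
order at most $k$, the restriction of its symbol of order $k$ to the
conormal bundle depends only on $A'\nu$: it records the coefficients of
the transverse derivatives of order $k$ in that distribution. In
particular, it is zero if $A'\nu=0$. For $T=A\nu$ we obtain the
\emph{normal symbol}
\[
 \sigma(x,y),\qquad x\in O,\ y\in\fp^x .
\]
The function $\sigma(e,\cdot)$ is a nonzero multiple of the leading part of
$D$, regarded as a polynomial on the real vector space $\fp^e$. The product
$\sigma\nu$ does not depend on $\nu$, so it is $L$-invariant.

\begin{lemma}\label{lem:defect}
Let $T$ be primitive, and let $Le$ be open in its support. Then $e$ is
distinguished, and each monomial $\partial_z^\alpha\partial_{\bar z}^\beta$
of $D$ satisfies
\begin{equation}\label{eq:weights}
 \sum_i\alpha_i(j_i+2)=\dft(e)-2a,\qquad
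 \sum_i\beta_i(j_i+2)=\dft(e)-2b .
\end{equation}
In particular, $\dft(e)\geq0$.
\end{lemma}
\begin{proof}
For large $k$ we have $\Delta^kA\nu=0$, and so $q(y)^k\sigma(e,y)=0$ on
$\fp^e$. Thus $B$ vanishes on $\fp^e$. But $B$ is nondegenerate on
$\fp^e\cap\fp(0)$, the centralizer of the triple in $\fp$. This space is
therefore zero, and $e$ is distinguished.

By \eqref{eq:primitive} and $L$-invariance, composition with $\kappa_t$
multiplies $T|_\Sigma$ by $t^{2a-n}\bar t^{\,2b-n}$. It multiplies
$\partial_z^\alpha\partial_{\bar z}^\beta\delta$ by
$t^{-\sum(\alpha_i+1)(j_i+2)}\,\bar t^{\,-\sum(\beta_i+1)(j_i+2)}$.
Comparing exponents gives \eqref{eq:weights}.
\end{proof}

\begin{corollary}\label{cor:nice}
For the diagonal blocks and for the types EII and EV, we have $\cC=0$.
\end{corollary}
\begin{proof}
By the two lemmas, it suffices that every distinguished $e$ have negative
defect. In a diagonal block, $\fp$ is a copy of a simple Lie algebra, and
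the $j_i$ are the highest weights of $\mathfrak{sl}_2$ on that algebra. So
$\sum(j_i+1)=n$, and the defect is negative. For a list of pairs now called
nice, which contains EII and EV, Sekiguchi proved that $\sum(j_i+2)>n$ for
every distinguished $e$; see \cite[Theorem~6.3]{Sekiguchi} and
\cite[Section~5.2]{Aiz}.
\end{proof}

\subsection{A harmonic measure}
Suppose now that $\fp(0)=\fp(1)=0$. Then $Y=\bigoplus_{j\geq2}\fp(j)$ is an
isotropic subspace of dimension $n/2$. Let $L_0$ be the centralizer of $d$
in $L$, and put
\[
 \chi(l)=\det(l\,|\,Y)\,
 \det\bigl(l\,\big|\,\textstyle\bigoplus_{j>0}\fh(j)\bigr)^{-1},
 \qquad l\in L_0 .
\]

\begin{lemma}\label{lem:lines}
Suppose that $\fp(0)=\fp(1)=0$ and that $O=Le$ is open in the support of
$T\in\cC$. For a suitable $\nu$, the normal symbol of $T$ has the following
properties.
\begin{enumerate}
\item $\sigma(lx,ly)=|\chi(l)|^{-2}\sigma(x,y)$ for $l\in L_0$,
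$x\in O\cap Y$ and $y\in\fp^x$.
\item If $x,y\in Y$ and $[x,y]=0$, then $t\mapsto\sigma(x+ty,y)$ is a
polynomial on every open real interval on which $x+ty\in O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_+\subset L$ be the parabolic subgroup with Lie algebra
$\fh_+=\bigoplus_{j\geq0}\fh(j)$. It contains the stabilizer of $e$,
because the Jacobson--Morozov filtration depends only on $e$. Since
$[\fh_+,e]=Y$, the orbit $L_+e$ is open in $Y$. So the proper map
$L\times_{L_+}Y\to\fp$ takes the open $L$-orbit isomorphically onto $O$.
The other orbits have smaller dimension, and their images miss $O$.

Let $\nu_Y$ be Lebesgue measure on $Y$, regarded as a distribution on
$\fp$. Let $U^\circ$ be a maximal compact subgroup of $L$, and put
\[
 \nu=\int_{U^\circ}k\nu_Y\,dk .
\]
As $U^\circ$ is transitive on $L/L_+$, this is the image of a smooth
positive measure on $L\times_{L_+}Y$. It is therefore smooth and positive
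on $O$. At $x\in O\cap Y$, the tangent space of $O$ is an extension of
$\fh/\fh_+$ by $Y$, and $\nu$ is the product of two densities on these
spaces that do not depend on $x$. The Jacobian of $l\in L_0$ at $x$, with
respect to $\nu$, is thus $|\chi(l)|^2$. The invariance of $\sigma\nu$
gives (i).

Choose linear coordinates $v_i,w_i$ on $\fp$ in which $Y=\{w=0\}$ and
$\Delta=\sum\partial_{v_i}\partial_{w_i}$. Then $\nu_Y$ is a multiple of
$\delta(w)$, so it is killed by $\square=\Delta+\bar\Delta$. Hence
$\square\nu=0$. Writing $T=A\nu$ locally, we find for large $k$ that
\[
 0=\square^kT=\bigl((\ad\square)^kA\bigr)\nu .
\]
The symbol of $\square$ is a multiple of $\re B(y,y)$. Thus $\ad\square$
raises the order of an operator by at most one, and, up to a nonzero
constant, it sends a principal symbol $\tau(x,y)$ to
$\frac{d}{dt}\tau(x+ty,y)|_{t=0}$. So the $k$th derivative of the symbol of
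$A$ along the flow $(x,y)\mapsto(x+ty,y)$ vanishes on the conormal bundle
of $O$. The line in (ii) stays in that bundle, where the symbol of $A$ is
$\sigma$. This proves (ii).
\end{proof}

\section{Exceptional automorphisms}\label{sec:aut}
In types EIII and EVII the centre of $\fh$ is spanned by an element $Z$
that acts by $1$ and $-1$ on the summands of $\fp=V\oplus V^*$. In EIII,
$[\fh,\fh]=\mathfrak{so}_{10}$ and $V$ is the half spin module of highest
weight $\omega_5$. In EVII, $[\fh,\fh]=\mathfrak e_6$ and $V$ is the
$27$-dimensional module of highest weight $\omega_1$. Let $s$ be a
Chevalley involution of $\fg$ acting by $-1$ on a Cartan subalgebra of
$\fh$. It commutes with $\theta=\exp(\pi i\ad Z)$. In the other exceptional
types, $\fh$ is semisimple and $\fp$ is irreducible.

\begin{proposition}\label{prop:aut}
In types EI, EIV, EVI, EVIII, EIX, FI, FII and GI we have $K=L$. In types
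EIII and EVII we have $\Aut(\fg,\theta)=L\cup sL$.
\end{proposition}
\begin{proof}
Let $u\in\Aut(\fg,\theta)$. In EIII and EVII we have $uZ=\pm Z$, and after
multiplying by $s$ if necessary we may assume $uZ=Z$. The symmetry of the
Dynkin diagram of $[\fh,\fh]$ induced by $u$ fixes the highest weight of
$\fp$, or of $V$. In the ten types listed, the only diagrams with a
nontrivial symmetry are $D_5$, $D_6A_1$, $D_8$, $E_6$ and $A_1A_1$. In the
first three the module involves one half spin representation, and in the
last two it is $\C^{27}$ or $\C^4\otimes\C^2$. None of these is preserved
by the symmetry. So, modulo $L$, we may assume that $u$ is trivial on $\fh$.

By Schur's lemma and the invariance of $B$, we now have
$u\in\exp(\C\ad Z)\subset L$ in EIII and EVII, and $u\in\{1,\theta\}$
otherwise. If $\theta$ is inner, it lies in a torus of $\Aut(\fg)$, hence in
$L$. If it is outer, the type is EI or EIV. The little Weyl group, of type
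$E_6$ or $A_2$, then has an invariant of odd degree, so $\theta\notin K$.
\end{proof}

\section{The blocks EIII and EVII}\label{sec:hermitian}

\begin{proposition}\label{prop:hermitian}
The blocks EIII and EVII satisfy \eqref{eq:F}.
\end{proposition}

Suppose not. By Proposition~\ref{prop:aut}, $K=L\cup sL$, and the
$(-1)$-eigenspace of $s$ in $\cC$ is nonzero. Lemma~\ref{lem:primitive}
gives a primitive $T$ with $sT=-T$. We shall show that no orbit is open in
its support.

The nilpotent orbits were classified by \DJ okovi\'c
\cite[Tables X and XIII]{Djokovic}, whose numbering we follow. There are
eight distinguished orbits in EIII and eleven in EVII; see also \cite{PT}.
They are listed below. An orbit in parentheses is the image under $s$ of
the one before it, and needs no separate treatment because $\supp T$ is
$s$-stable. The labels are the values of $d$ on the simple roots of
$[\fh,\fh]$, in Bourbaki's order, followed by its value on the lowest
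weight of $V$. The next two columns are obtained by evaluating $d$ on the
weights of $V\oplus V^*$ and on the roots of $\fh$. Exponents denote
multiplicities. The last two columns follow from \eqref{eq:mult}.

\begin{center}\small
\begin{tabular}{@{}lllllr@{}}
\toprule
Orbit&Labels&Weights $>0$ on $\fp$&Weights $>0$ on $\fh$
 &$j_1,\dots,j_r$&$\dft(e)$\\
\midrule
\multicolumn{6}{@{}l}{EIII, $n=32$}\\
3 (4)&$10000;\,1$&$1^8,2^8$&$1^8$&$1^8,2^8$&$-24$\\
7 (8)&$11010;\,-2$&$1^7,2^3,3^3$&$1^7,2^6,3^3,4$&$1^4,2^2,3^3$&$-3$\\
9&$40000;\,-2$&$2^{16}$&$4^8$&$2^8$&$0$\\
10 (11)&$00013;\,-2$&$1^4,2^7,3^4,6$&$1^4,3^4,4^6$&$2,3^4,6$&$0$\\
12&$02022;\,-6$&$2^6,4^4,6^2$&$2^8,4^5,6^4,8$&$2,6$&$20$\\
\midrule
\multicolumn{6}{@{}l}{EVII, $n=54$}\\
6 (7)&$000000;\,2$&$2^{27}$&none&$2^{27}$&$-54$\\
11 (12)&$010010;\,-2$&$1^{12},2^5,3^4$&$1^{12},2^{12},3^4,4$
 &$1^8,2^4,3^4$&$-6$\\
16 (19)&$200002;\,-2$&$2^{10},4^8,6$&$2^{16},4^8$&$2^2,4^8,6$&$-10$\\
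17 (18)&$400000;\,-2$&$2^{26},6$&$4^{16}$&$2^{10},6$&$6$\\
20&$220002;\,-6$&$2^{10},4^8,6^2$&$2^{14},4^9,6^6,8$&$2,4^2,6$&$30$\\
21 (22)&$400004;\,-6$&$2^{17},6^9,10$&$4^{16},8^8$&$2,6,10$&$30$\\
\bottomrule
\end{tabular}
\end{center}

From the same classification we use that, in EVII, orbit $20$ has
Bala--Carter type $A_4$, and $21$ and $22$ are the orbits of maximal
dimension. By Lemma~\ref{lem:defect}, it remains to exclude the orbits $9$,
$10$, $12$ of EIII and $17$, $20$, $21$ of EVII. The orbits $9$, $12$ and
$20$ are $s$-stable. For $e$ in one of them, the conjugacy of normal
triples gives an element $u\in sL$ fixing $(e,d,f)$, and then
\begin{equation}\label{eq:odd}
 u(T|_\Sigma)=-T|_\Sigma .
\end{equation}

\subsection{The orbits of defect zero}\label{sec:zero}
Suppose that orbit $9$ or $10$ of EIII is open in $\supp T$. By
\eqref{eq:weights}, $T|_\Sigma$ is a nonzero multiple of $\delta$ near $e$.
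A linear automorphism of $\fp^f$ multiplies $\delta$ by a positive number,
its real Jacobian. For orbit $9$ this contradicts \eqref{eq:odd}.

For orbit $10$, use coordinates $(x_1,\dots,x_5;c)$ on a Cartan subalgebra
of $\fh$ in which the weights of $V$ are $c+\frac12(\pm x_1\pm\dots\pm x_5)$,
with an even number of minus signs. The labels give
$d=(2,2,2,2,1;\frac32)$. Put $\eta=(0,0,0,0,1;-\frac12)$. On the weights
whose last sign is plus, $d$ is even and $\eta=0$. On the others, $d$ is
$3$ or $-1$, and $\eta=-1$. Thus $\eta$ centralizes the triple,
$\fp(3)\subset V$, and the table shows that $\eta$ has trace $-4$ on
$\fp^e$. So $\exp(\ad\eta)$ does not fix $\delta$, contrary to the
$L$-invariance of $T$.

\subsection{The slices at orbits $12$ and $20$}\label{sec:A4}
Let $e$ lie in orbit $12$ of EIII or orbit $20$ of EVII. We claim that
$T|_\Sigma=0$. Let $M\subset K$ be the centralizer of the triple. The slice
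has coordinates $z,z'$ of weights $4,8$. In EVII it has two more, of weight
$6$, which are coordinates on the plane $W=\fp^f\cap\fp(-4)$.

The little Weyl group has type $B_2$ or $B_3$, so $\C[\fp]^L$ contains
algebraically independent elements of degrees $2$ and $4$. Their
restrictions to $\Sigma$ have weights $4$ and $8$, hence are of the form
$c_1z$ and $c_2z'+c_3z^2$. They remain independent, since $L\Sigma$ is
open. So $c_1c_2\ne0$, and $M$ fixes $z$ and $z'$. In EIII the claim now
follows from \eqref{eq:odd}.

In EVII, $M$ acts on $W$ preserving the nondegenerate symmetric form
$B(v,(\ad e)^4w)$. Since $e$ is distinguished, the Lie algebra of $M$ is
the full centralizer of the triple in $\fg$. Let $\fl\subset\fg$ be the
centralizer of a maximal torus of $M$. To say that $e$ has type $A_4$ means
that it is a regular nilpotent element of
$[\fl,\fl]\simeq\mathfrak{sl}_5$. The weight $-4$ therefore occurs only once
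in $\fl^f$, and $W\not\subset\fl$. Hence $M^\circ\subset L$ maps onto
$\SO(W)$.

The distribution $T|_\Sigma$ is tempered, because it is homogeneous for the
dilations $\kappa_t$, whose weights are positive. Its pairing with a test
function of $(z,z')$ is an $\SO(W)$-invariant tempered distribution on $W$.
By Corollary~\ref{cor:plane}, this pairing is fixed by $u$. So $u$ fixes
$T|_\Sigma$, and \eqref{eq:odd} proves the claim.

Thus $T$ vanishes on $L\Sigma$, which contains every orbit having $e$ in
its closure. In EVII, one of the orbits $21$ and $22$ has this property,
because $\cN$ is equidimensional. As $s$ exchanges them, neither meets
$\supp T$.

\subsection{Orbit $17$}\label{sec:17}
Suppose that orbit $17$ of EVII is open in $\supp T$. Here
$\fp(0)=\fp(1)=0$, so Lemma~\ref{lem:lines} applies. We determine $\sigma$
from its part (i), and then contradict its part (ii).

We have $\fh(0)=\mathfrak{so}_{10}\oplus\C d\oplus\C Z$ and
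$V=\C\oplus S^+\oplus\C^{10}$, with $d$-weights $6,2,-2$. Here $S^\pm$ are
the two half spin modules, which are dual to each other. Thus
\[
 \fp(2)=S^+\oplus\C^{10},\qquad \fh(4)=S^-,\qquad \fp(6)=\C,
\]
where the summands of $\fp(2)$ lie in $V$ and $V^*$ respectively. Since $V$
and $V^*$ are abelian, the bracket of two elements $(\psi,\xi)$ and
$(\psi',\xi')$ of $\fp(2)$ is a fixed multiple of $\xi\psi'-\xi'\psi$, where
the product is Clifford multiplication. An element of
$\exp\ad(\C d+\C Z)$ acts on $\psi$ and $\xi$ by scalars $\alpha$ and
$\beta$, which are arbitrary. It acts on $\fh(4)$ by $\alpha\beta$ and on
$\fp(6)$ by $\alpha^2\beta$. On this element,
\[
 \chi=\alpha^{16}\beta^{10}\cdot\alpha^2\beta\cdot(\alpha\beta)^{-16}
     =\alpha^2\beta^{-5}.
\]
These elements and $\Spin_{10}$ generate $L_0$.

The form $\langle\xi\psi,\psi'\rangle$ is symmetric in $\psi,\psi'\in S^+$.
Define $\Spin_{10}$-invariant polynomials on $\fp(2)$ by
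\[
 F_2(\psi,\xi)=(\xi,\xi),\qquad F_3(\psi,\xi)=\langle\xi\psi,\psi\rangle .
\]
On $\Omega=\{F_2F_3\ne0\}$ consider the function and the one-form
\[
 \phi=\frac{F_2^3}{F_3},\qquad
 \ell=3\,\frac{dF_2}{F_2}-2\,\frac{dF_3}{F_3}.
\]
Then $\phi(lx)=\chi(l)^{-1}\phi(x)$ for $l\in L_0$, the form $\ell$ is
$L_0$-invariant, and $\ell_x(x)=0$.

\emph{A commuting pair.}
Choose isotropic $\xi_1,\xi_2\in\C^{10}$ with $2(\xi_1,\xi_2)=1$. The
Clifford relations give $S^+=\ker\xi_1\oplus\ker\xi_2$. The symmetric form
$\langle\xi_i\psi,\psi'\rangle$ is nonzero and has radical $\ker\xi_i$. We
can therefore choose $\psi_1\in\ker\xi_2$ and $\psi_2\in\ker\xi_1$ with
$\langle\xi_i\psi_i,\psi_i\rangle=1$. The elements $x_i=(\psi_i,\xi_i)$
commute, and at $x=x_1+tx_2$ we have $F_2=t$ and $F_3=1+t^3$. Hence
\begin{equation}\label{eq:line}
 \phi(x)=\frac{t^3}{1+t^3},\qquad
 \ell_x(x_2)=\frac{3(1-t^3)}{t(1+t^3)} .
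\end{equation}

\emph{The symbol.}
The group $\Spin_9$ is transitive on each nonzero level set of the
quadratic form on its spin module. The stabilizer is $\Spin_7$, acting on
$\C^9$ as the sum of the trivial and spin modules \cite{Igusa}. It follows
that $\Omega$ is one $L_0$-orbit. It contains $e$, because $L_0e$ is open
in $\fp(2)$. The stabilizer of $e$ contains a group $\Spin_7$ whose fixed
space in $\C^{10}$ is a plane, and for which $S^+\simeq S^-$. As a module
for this group,
\[
 X=\fp^e\cap\fp(2)=\ker\bigl(\ad e:\fp(2)\twoheadrightarrow\fh(4)\bigr)
\]
is isomorphic to $\C^{10}$. So the $\Spin_7$-invariant linear forms on
$X/\C e$ form a line. This line is spanned by $\ell_e$, which is nonzero on
$X$ by \eqref{eq:line} and the transitivity of $L_0$.

The defect is $6$, and the slice coordinates have weights $4$ and $8$. By
\eqref{eq:weights}, $D$ involves only the coordinates of weight $4$, and it
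is bihomogeneous of some bidegree $(m_1,m_2)\in\{0,1\}^2$. Thus
$\sigma(e,\cdot)$ restricts to a nonzero form of that bidegree on $X$. On
the slice, $q(e+z)=2B(e,z)$. The equations $qT=\bar qT=0$ therefore say
that $\sigma(e,\cdot)$ is constant in the direction of $\C e$. It is also
$\Spin_7$-invariant, by Lemma~\ref{lem:lines}(i). If it has bidegree
$(1,1)$, invariance under both $a$ and $ia$, for $a\in\mathfrak{so}_7$,
makes it invariant in its linear and antilinear arguments separately. In
all cases it is a multiple of $\ell_e^{m_1}\bar\ell_e^{\,m_2}$. Applying
Lemma~\ref{lem:lines}(i) again, we obtain a constant $c\neq0$ with
\[
 \sigma(x,y)=c\,|\phi(x)|^2\,\ell_x(y)^{m_1}\,\overline{\ell_x(y)}^{\,m_2}
 \qquad(x\in\Omega,\ y\in\fp^x\cap\fp(2)).
\]

For real $t>0$, formula \eqref{eq:line} now gives
\[
 \sigma(x_1+tx_2,x_2)
 =\frac{c\,t^6}{(1+t^3)^2}
  \left(\frac{3(1-t^3)}{t(1+t^3)}\right)^{m_1+m_2}.
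\]
This rational function has a pole at $t=-1$, so it is not a polynomial.
This contradicts Lemma~\ref{lem:lines}(ii).

\begin{proof}[Proof of Proposition~\ref{prop:hermitian}]
By Lemma~\ref{lem:defect} and Sections \ref{sec:zero}--\ref{sec:17}, no
orbit is open in $\supp T$. Hence $T=0$, whereas a primitive distribution
is nonzero.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:F} holds for the classical simple blocks by
Proposition~\ref{prop:classical}. It holds for the diagonal blocks, EII and
EV by Corollary~\ref{cor:nice}, and for EIII and EVII by
Proposition~\ref{prop:hermitian}. In the eight other exceptional types
$K=L$, by Proposition~\ref{prop:aut}. So every block satisfies
\eqref{eq:F}, and Proposition~\ref{prop:blocks} gives the theorem.
\end{proof}

\end{document}
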